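# The Lyapunov exponent in the Sinai billiard to second order in the scatterer radius, and the zeros of the zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract -** We expand the Lyapunov exponent of the disk-to-disk map of the Sinai billiard in the radius $R$ of the scatterer, with an error $O(R^{3-\eta})$ for every $\eta>0$. Between the orders $R$ and $R^2$ lies a term produced by the zeros of Riemann's zeta function. The Riemann hypothesis holds if and only if this term is $O(R^{3/2-\eta})$ for every rectangular table.

## 1 Introduction

This paper continues the small scatterer expansion of the Lyapunov exponent beyond its constant term. We prove, with no unproved hypothesis, that for every $\eta>0$

$$\lambda=-2\log R+C+R\,\big(c_1+P(\log R)\big)+Z(R)+\frac3\pi R^2\log 2R+c_2R^2+O(R^{3-\eta}).\tag{1}$$

The constants are explicit. The function $P$ is almost periodic with mean zero, and its frequencies come from Maass cusp forms. The term $Z(R)=o(R)$ is an explicit integral around the nontrivial zeros of $\zeta$, and its size gives a criterion for the Riemann hypothesis.

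The leading term goes back to Friedman, Oono and Kubo [1] and to Chernov [2]. For the square table, Dahlqvist [3] found $C=1-4\log2+27\zeta(3)/2\pi^2$ and conjectured an error $O(R\log^2R)$. Boca and Zaharescu [4] proved that the constant term exists, with error $o(1)$. They deduced this from a limit law for the free path, with error $O(R^{1/8-\eta})$. The limit law was extended to all lattices and dimensions in [5], and given an unspecified power rate in [6]. Eq. (1) proves Dahlqvist's conjecture and resolves his remainder through almost two further powers of $R$.

Our plan is as follows. We reduce $\lambda$ to two averages over a single flight. We differentiate the main one twice with respect to $R$, which turns it into a sum over the primitive lattice vectors in a disk. The summand depends on Dahlqvist's variable $\Delta$, and we evaluate the sum by the spectral theory of the modular surface.

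The disks will be centred on an arbitrary lattice $\Lambda$ of covolume one. A disk at the midpoint of a rectangle of unit area unfolds to such a system, and the square gives $\Lambda=\mathbb Z^2$. We put

$$\varepsilon=2R,\qquad X=1/\varepsilon,$$

and take $R$ small. The number $\eta>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\Lambda$ and $\eta$.

## 2 Calculations

Sums over $q,v,w$ run over primitive vectors of $\Lambda$. We define

$$\Delta(q)=\frac{p\cdot q}{|q|^2}\bmod 1,\qquad\text{where } p\in\Lambda,\ q\times p=1 .$$

With the Epstein zeta function $\zeta_\Lambda(s)=\sum_{p\in\Lambda\setminus0}|p|^{-2s}$ we have

$$D(u):=\sum_q|q|^{-u}=\frac{\zeta_\Lambda(u/2)}{\zeta(u)}=\frac{12/\pi}{u-2}+D_0+O(u-2).\tag{2}$$

The pole at $2$ is the only one in $\operatorname{Re}u\ge1$. In this half plane the convexity bound gives $D(u)\ll|\operatorname{Im}u|^{\max(0,\,1-\operatorname{Re}u/2)+\eta}$ for $|\operatorname{Im}u|\ge1$.

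### 2.1 Reducing the exponent to two averages over one flight

Consider a ray leaving the disk at $0$ in direction $\theta$. Let $x(\cdot)$ and $y(\cdot)$ be coordinates along and across this direction. The ray lies on a line $y=b=R\sin\alpha$, where $\alpha$ is the scattering angle. The invariant measure is $d\theta\,db/2\pi\varepsilon$, and $\langle\cdot\rangle$ denotes its average. If the next disk is centred at $q$, we put $\ell=x(q)$.

Along an orbit write $a_n=R\cos\alpha_n$. The $n$th flight has length $\tau_n=\ell_n-a_n-a_{n+1}$. Let $r_n>0$ be the radius of curvature of the unstable wave front just after collision $n$. The mirror equation and Sinai's formula [7, Ch. 3] read

$$\frac1{r_{n+1}}=\frac2{a_{n+1}}+\frac1{\tau_n+r_n},\qquad \lambda=\Big\langle\log\frac{\tau_0+r_0}{r_0}\Big\rangle .$$

Since $r_0\asymp a_0$, the function $\log r_0$ is integrable. By invariance we may replace the denominator $r_0$ by $r_1$, so

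$$\lambda=\langle\log(2/a_1)\rangle+\langle\log(\tau_0+r_0+a_1/2)\rangle .$$

The first average is $1-\log R$. The mirror equation gives $r_0=a_0/2+O(R^2/\ell_{-1})$, so the second logarithm equals

$$\log\ell_0-\frac{a_0+a_1}{2\ell_0}+O\big(R^2(\ell_0^{-2}+\ell_{-1}^{-2})\big).$$

Time reversal gives $\langle a_1/\ell_0\rangle=\langle a_0/\ell_0\rangle$, and in section 2.2 we will see that $\langle\ell^{-2}\rangle=O(R)$. Hence

$$\lambda=1-\log R+\langle\log\ell\rangle-R\Big\langle\frac{\cos\alpha}{\ell}\Big\rangle+O(R^3).\tag{3}$$

### 2.2 The probability of hitting a given disk

Let $\Omega_q$ be the set of rays whose next disk is $q$. It is empty unless $q$ is primitive. We redo Dahlqvist's computation of its size, with a weight and a sharper error.

Describe a line through the disks $0$ and $q$ by

$$s=\frac{b+R}{\varepsilon},\qquad s'=\frac{b-y(q)+R}{\varepsilon},$$

both in $(0,1)$. The invariant measure becomes $(R/\pi\ell)\,ds\,ds'$, and $\ell=|q|(1+O(R^2/|q|^2))$.

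For $p\in\Lambda$ put $k=q\times p\in\mathbb Z$ and $t=p\cdot q/|q|^2$. Then

$$y(p)-b=\varepsilon\,(k\kappa'-A_t+\tfrac12),\qquad A_t=(1-t)s+ts',\qquad \kappa'=X\ell/|q|^2 .$$

So the line meets disk $p$ exactly when $k\kappa'<A_t<k\kappa'+1$. In that case $p$, $q$ and $q-p$ are almost parallel to the line, and disk $p$ lies between the other two exactly when $0<t<1$.

Let $\Delta=\Delta(q)\in[0,1)$. For $k\ge1$ the only candidate has $t=\{k\Delta\}$. It satisfies $t\le k\Delta$ and $1-t\le k(1-\Delta)$, whence $A_t\le kA_\Delta$. Thus if some $k\ge1$ blocks the ray, so does $k=1$. The case $k\le-1$ is symmetric. Therefore $\Omega_q$ is given by $m\le\kappa'$, where

$$m=\max\{(1-\Delta)s+\Delta s',\ \Delta(1-s)+(1-\Delta)(1-s')\}.$$

The finitely many $q$ with $\Delta=0$ are never blocked. They have $\kappa'>1$, so they fit this description.

For $g=1$, or for $g(s)=2\sqrt{s(1-s)}=\cos\alpha$, define

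$$\omega_g(\kappa,\Delta)=\int_0^1\!\!\int_0^1 g(s)\,\mathbf 1[m\le\kappa]\,ds\,ds',\qquad \bar\omega_g(\kappa)=\int_0^1\omega_g(\kappa,\Delta)\,d\Delta .$$

The variable $m$ has density at most $4$ and lies in $[0,1]$. We may thus replace $\kappa'$ by $X/|q|$ and obtain

$$\langle g\,\mathbf 1_{\Omega_q}\rangle=\frac{R}{\pi|q|}\Big(\omega_g(X/|q|,\Delta(q))+O(R^2/|q|^2)\Big).$$

Summing over $q$ gives $\langle\ell^{-2}\rangle=O(R)$, as promised, and

$$\langle\log\ell\rangle=\frac{S(X)}{2\pi X}+O(R^3),\qquad S(X)=\sum_q\frac{\log|q|}{|q|}\,\omega_1(X/|q|,\Delta(q)),\tag{4}$$

$$\Big\langle\frac{\cos\alpha}\ell\Big\rangle=\frac R\pi\sum_q\frac{\omega_{\cos}(X/|q|,\Delta(q))}{|q|^2}+O(R^3).\tag{5}$$

We record the properties of $\omega_g$ that we need. For $\kappa\ge1$ we have $\omega_1=1$ and $\omega_{\cos}=\pi/4$. The substitution $(s,s')\to(1-s,1-s')$ shows that $\omega_g$ is unchanged by $\Delta\to1-\Delta$, so it extends to an even periodic function of $\Delta$. It is Lipschitz in both variables, because $m$ is Lipschitz in $\Delta$ and has bounded density.

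Moreover, *$\partial_\kappa\omega_g$ has uniformly bounded variation in $\kappa$, and so has $\partial_\Delta\omega_g$ in $\Delta$.* To see this, write $g$ as an average of indicator functions of intervals. For an interval, $\omega_g$ is the area of a polygon, and is a semialgebraic function of $\kappa$, $\Delta$ and the endpoints. Its partial derivatives are bounded and have a bounded number of intervals of monotonicity.

Finally, for $\kappa\le1/4$ and $0\le\Delta<1/2$ the region $m\le\kappa$ is a kite, of area

$$\omega_1=\frac{(\kappa-\Delta)_+^2}{(1-\Delta)(1-2\Delta)}.$$

So $\omega_1\ll\kappa^2$, and for $\kappa\le1$ and integers $h\ge1$,

$$\int_0^1\omega_1(\kappa,\Delta)\cos(2\pi h\Delta)\,d\Delta\ll\min(\kappa^3,\kappa h^{-2})\le\kappa^{3/2}h^{-3/2}.\tag{6}$$

### 2.3 Calculation of the mean logarithm of the flight

#### 2.3.1 Differentiating twice with respect to the radius

Put $J(\varepsilon)=\varepsilon\langle\log\ell\rangle=\frac1{2\pi}\int J_\theta(\varepsilon)\,d\theta$, where $J_\theta=\int_{-R}^R\log\ell\,db$. We compute $J_\theta$ from the three-strip partition of [8], which we recall in the form we need.

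Fix a direction for which $x$ and $y$ vanish on no nonzero lattice vector. A *frame* is a basis $v_\pm=(x_\pm,\pm y_\pm)$ of $\Lambda$ with $x_\pm,y_\pm>0$. We claim that *exactly one frame satisfies $\max(y_-,y_+)<\varepsilon\le y_-+y_+$.*

For existence, let $v_\pm$ have the least positive $x$ subject to $0<\pm y<\varepsilon$, and suppose $x_->x_+$. Then $y_-+y_+\ge\varepsilon$, since otherwise $v_--v_+$ contradicts the choice of $v_-$. A further lattice point $p$ in the triangle $0,v_-,v_+$ would have $y(p)>0$ and $x(p)>x_+$, and then $p-v_+$ would contradict the same choice. So $v_\pm$ form a basis.

For uniqueness, note that given such a frame, every lattice vector with $x>0$ and $|y|<\varepsilon$ is a nonnegative combination of $v_-$ and $v_+$. Hence $v_\pm$ are the minimal vectors just described.

The same observation identifies the next disk. It is $v_-$ or $v_+$ if one of these lies in the strip $|y-b|<R$, and $v_-+v_+$ otherwise. Thus

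$$J_\theta=(\varepsilon-y_-)\log x_-+(\varepsilon-y_+)\log x_++(y_-+y_+-\varepsilon)\log(x_-+x_+).$$

When $\varepsilon$ passes $y_-+y_+$, the frame vector $v$ with the smaller $x$ is kept. The other is replaced by the difference $w$, for which $|y(w)|=\varepsilon$. Every frame arises exactly once in this way. At the change $J_\theta$ is continuous, and its slope jumps by $G(x(v)/x(w))$, where

$$G(\xi)=\log\Big(1-\frac{\xi^2}{(1+\xi)^2}\Big)\quad(\xi>0),\qquad G(\xi)=0\quad(\xi\le0).$$

All jumps are negative, so we may integrate the measure $J_\theta''$ over $\theta$ term by term.

Take a pair with $w\times v=1$; the sign $-1$ is its mirror image. Put $B=v\cdot w$ and $d=(|w|^2-\varepsilon^2)^{1/2}$, and note that $|v|^2|w|^2=B^2+1$. There is one direction for which $w=(d,-\varepsilon)$. For it $|d\theta/d\varepsilon|=1/d$, and

$$x(v)=\frac{Bd+\varepsilon}{|w|^2},\qquad y(v)=\frac{d-B\varepsilon}{|w|^2}.$$

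The pair contributes when $x(v)>0$ and $0<y(v)<\varepsilon$, that is, when $B>-\varepsilon/d$ and $B<dX<B+|w|^2$. For small $\varepsilon$ this forces $B>0$, because $|B|<1$ bounds $|w|$. On squaring, the conditions become $B>0$ and $|v|<X<|v+w|$. So, as a distribution,

$$J''(\varepsilon)=\frac1{2\pi}\sum_{\substack{w\times v=\pm1,\ B>0\\ |v|<X<|v+w|}}\frac1d\,G\Big(\frac B{|w|^2}+\frac{\varepsilon}{d|w|^2}\Big).\tag{7}$$

Each $w$ occurs at most twice. At $\xi=B/|w|^2$ we have $G(\xi)\ll\log X$ and $G'(\xi)\ll(1+\xi)^{-1}<\varepsilon|w|^2/d$. Replacing a term by $G(B/|w|^2)/|w|$ therefore costs $O(\varepsilon^2|w|^{-3}\log X)$, which is summable over $w$.

We next write the length condition as $\mathbf 1[|v|<X]-\mathbf 1[|v+w|<X]$, and rename $v+w$ as $v$ in the second part. Both parts converge, since $G(\xi)\ll\xi^2$. For almost every $\varepsilon$,

$$J''=\frac1{2\pi}\sum_{|v|<X}c(v)+O(\varepsilon^2\log X),\qquad c(v)=\sum_{\substack{w\times v=\pm1\\B>0}}\frac{G(B/|w|^2)-G(B/|w|^2-1)}{|w|}.\tag{8}$$

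#### 2.3.2 The weight of a lattice vector

Define $f(\xi)=(G(1/\xi)-G(1/\xi-1))/\xi$. Explicitly,

$$f(\xi)=\frac1\xi\log\frac{2+\xi}{(2-\xi)(1+\xi)^2}\quad(0<\xi\le1),\qquad f(\xi)=\frac1\xi\log\frac{\xi(2+\xi)}{(1+\xi)^2}\quad(\xi\ge1).$$

This function is $C^1$ on $[0,\infty)$, with $f(0)=-1$ and $f'(0)=1$. It decays like $\xi^{-3}$, and $\xi f'(\xi)$ is bounded. Put

$$\Phi(\Delta)=\sum_{n\in\mathbb Z}f(|\Delta+n|).$$

With $\xi=B/|v|^2$, a term of $c(v)$ is exactly

$$\frac{\sqrt{1+B^{-2}}}{|v|}\,f\big(\xi(1+B^{-2})\big)=\frac{f(\xi)}{|v|}+O(|v|^{-3}|w|^{-2}).$$

For large $|v|$, the values of $\xi$ run once through the numbers $|\Delta(v)+n|$. The main terms thus add up to $\Phi(\Delta(v))/|v|$.

The errors, summed over all pairs with $|v|>X$, are $O(X^{-2})$. Indeed, for fixed $|w|\le X$ the vectors $v$ lie on two lines with spacing $|w|$, and contribute $O(X^{-2}|w|^{-3})$. For fixed $|v|>X$, the vectors with $|w|>X$ contribute $O(X^{-2}|v|^{-3})$. Hence

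$$J''=\frac1{2\pi}\sum_{|v|<X}\frac{\Phi(\Delta(v))}{|v|}+\text{const}+O(\varepsilon^2\log X).$$

We integrate twice and divide by $\varepsilon$. Up to a linear combination of $X$, $1$ and $X^{-1}$ with constant coefficients,

$$\langle\log\ell\rangle=\frac1{4\pi X^2}\sum_q\Phi(\Delta(q))\,k(|q|/X)+O(X^{-3}\log X),\qquad k(r)=\frac{(1-r)_+^2}{r^3}.\tag{9}$$

We will need the coefficients $\hat\Phi(h)=\int_0^1\Phi(\Delta)\cos(2\pi h\Delta)\,d\Delta=2\int_0^\infty f(\xi)\cos(2\pi h\xi)\,d\xi$. First,

$$\hat\Phi(0)=2\int_0^\infty\frac{G(\xi)\,d\xi}{\xi(1+\xi)}=2\int_0^1\log(1-t^2)\frac{dt}t=-\frac{\pi^2}6 .$$

Next, $\Phi$ is smooth on the closed interval $[0,1]$, with $\Phi'(0+)=1=-\Phi'(1-)$. Four integrations by parts give $\hat\Phi(h)=-1/(2\pi^2h^2)+O(h^{-4})$.

An explicit bound is also needed. On $[0,1]$,

$$f(\xi)=\int_{-1/2}^{1/2}\frac{dt}{1+t\xi}-2\int_0^1\frac{dt}{1+t\xi},$$

so $|f''|\le4/3$ there. On $[1,\infty)$ the function $-f=\sum_{n\ge1}(n\xi)^{-1}(1+\xi)^{-2n}$ is convex, and $f'(1)=\frac13+\log\frac43<1$. Thus $\int_0^\infty|f''|<3$ and $|\hat\Phi(h)|\le8/(2\pi h)^2$. For $e_n=2\sum_{j\ge1}\hat\Phi(jn)$ we conclude that

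$$e_n=-\frac1{6n^2}+O(n^{-4}),\qquad |e_n|\le\frac2{3n^2}.\tag{10}$$

#### 2.3.3 Summing over the lattice

Up to a rotation, $\Lambda=(\operatorname{Im}z)^{-1/2}(\mathbb Zz+\mathbb Z)$ with $z$ in the upper half plane. Let

$$U_j(x+iy)=2\sqrt y\sum_{h\ge1}a_j(h)K_{it_j}(2\pi hy)\cos2\pi hx$$

be a real orthonormal basis of even Hecke–Maass cusp forms for $SL(2,\mathbb Z)$. Their eigenvalues are $\frac14+t_j^2$ with $t_j>0$. For a real even function $\varphi$ of period one we set

$$b_j(\varphi)=4U_j(z)\Gamma(it_j)\sum_{h\ge1}\hat\varphi(h)a_j(h)(\pi h)^{-it_j},$$

$$M_\varphi(u)=\sqrt\pi\,\frac{\Gamma(\frac{u-1}2)}{\Gamma(\frac u2)}\,\frac{D(2-u)H_\varphi(u)}{\zeta(u)},\qquad H_\varphi(u)=\hat\varphi(0)\zeta(u-1)+2\sum_{h\ge1}\hat\varphi(h)\sigma_{1-u}(h),$$

where $\sigma_s(h)=\sum_{n|h}n^s$. We write $\tilde\psi(u)=\int_0^\infty\psi(r)r^{u-1}dr$. The Appendix proves the following three statements, uniformly in the bounds assumed and for $X\ge1$.

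**(A)** *Let $\hat\varphi(h)\ll(1+h)^{-\mu}$ with $\mu=3/2$ or $2$. Let $\psi$ be real, continuous and supported in $[1/4,4]$. Suppose that for some $N\ge1$ we have $\tilde\psi(u)\ll N(N+|\operatorname{Im}u|)^{-2}$ in $-2\le\operatorname{Re}u\le3$. Then*

$$\begin{aligned}\sum_q\varphi(\Delta(q))\,\psi(|q|/X)={}&\frac{12}\pi\hat\varphi(0)\tilde\psi(2)X^2+2\operatorname{Re}\sum_jb_j(\varphi)\tilde\psi(1+2it_j)X^{1+2it_j}\\&+\frac1{2\pi i}\int_{\operatorname{Re}u=1}M_\varphi(u)\tilde\psi(u)X^udu+O\big(X^{-1}(XN)^{6-3\mu+\eta}\big),\end{aligned}\tag{11}$$

*and the sum and the integral converge absolutely.*

**(B)** *If $\hat\varphi(0)=0$ and $\hat\varphi(h)\ll h^{-3/2}$, then $D_\varphi(u)=\sum_q\varphi(\Delta(q))|q|^{-u}$ continues to a bounded holomorphic function on a fixed neighbourhood of the segment $[1,5/2]$.*

**(C)** *Let $K(r,\Delta)$ be real, Lipschitz, even and periodic in $\Delta$, and supported in $1/2\le r\le2$. Suppose that $\partial_rK$ has uniformly bounded variation in $r$, and $\partial_\Delta K$ in $\Delta$. If $\int_0^1K\,d\Delta=0$, then $\sum_qK(|q|/X,\Delta(q))\ll X^{1+\eta}$.*

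We apply (A) to $\varphi=\Phi$, with $\mu=2$ and $N=1$, and drop $\Phi$ from the notation $b_j,M,H$. By (10),

$$H(u)=-\frac{\pi^2}6\zeta(u-1)+\sum_ne_nn^{1-u}=-\frac{\pi^2}6\zeta(u-1)-\frac16\zeta(u+1)+H_1(u),\tag{12}$$

where $H_1$ is bounded and holomorphic for $\operatorname{Re}u\ge-1$.

The nontrivial zeros of $\zeta$ lie inside the two half strips

$$\Sigma=\{0\le\operatorname{Re}u\le1,\ |\operatorname{Im}u|\ge1\}.$$

In the rest of $-1<\operatorname{Re}u\le1$, the only pole of $M$ is $u=0$. Near it,

$$M(u)\sim(-\pi u)\cdot\frac{-12}{\pi u}\cdot\frac{-1}{6u}\cdot(-2)=\frac4u .$$

On $\operatorname{Re}u=1$ and in $-1\le\operatorname{Re}u\le0$ we have $M(u)\ll|\operatorname{Im}u|^{1/2+\eta}$ for $|\operatorname{Im}u|\ge1$. This follows from Stirling's formula, the bound on $D$, the functional equation of $\zeta$, and the logarithmic bounds for $\zeta^{\pm1}$ in $\operatorname{Re}u\ge1$.

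We can therefore move the path to $\operatorname{Re}u=-1+\eta$, leaving behind the positively oriented boundary of $\Sigma$. The integral term of (11) becomes

$$\frac1{2\pi i}\int_{\partial\Sigma}M(u)\tilde\psi(u)X^udu+4\tilde\psi(0)+O(X^{-1+\eta}).\tag{13}$$

The kernel $k$ in (9) does not vanish near $0$, so one more step is needed. Take a smooth $\chi$ equal to $1$ on $[0,1/4]$ and to $0$ beyond $1/2$. Then (A) applies to $(1-\chi)k$, and the rest of $k$ is $\chi(r)(r^{-3}-2r^{-2}+r^{-1})$. For $n=1,2,3$,

$$X\frac d{dX}\sum_q\frac{\Phi(\Delta(q))}{|q|^n}\chi(|q|/X)=X^{-n}\sum_q\Phi(\Delta(q))\,\psi_n(|q|/X),\qquad\psi_n(r)=-r^{1-n}\chi'(r).$$

We insert (11) and (13) on the right, integrate in $X$, and multiply by $X^n$. Each term $\tilde\psi_n(u)X^u$ is thereby divided by $u-n$, and $\tilde\psi_n(u)/(u-n)$ is the continued Mellin transform of $\chi(r)r^{-n}$. The exception is $u=n=2$, where $\tilde\psi_2(2)=1$ and we get $X^2\log X$. The error remains $O(X^{-1+\eta})$, and the constant of integration adds a multiple of $X^n$.

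So (11) and (13) hold for $k$, with

$$\tilde k(u)=\frac2{(u-1)(u-2)(u-3)},$$

once the first term is replaced by $4\pi X^2\log X$ plus a combination of $X^3,X^2,X$. We now define

$$P(\log R)=\frac1\pi\operatorname{Re}\sum_jb_j\,\tilde k(1+2it_j)\,(2R)^{-2it_j},\qquad Z(R)=\frac1{8\pi^2i}\int_{\partial\Sigma}M(u)\tilde k(u)(2R)^{2-u}du .\tag{14}$$

Both converge absolutely, and $Z(R)=o(R)$ by the Riemann–Lebesgue lemma. At a simple zero $\rho$ of $\zeta$, the residue of the integrand is a multiple of $R^{2-\rho}$. Eq. (9) becomes

$$\langle\log\ell\rangle=\log X+A_1X+A_2+\frac{A_3}X+R\,P(\log R)+Z(R)-\frac{4R^2}{3\pi}+O(R^{3-\eta}).\tag{15}$$

#### 2.3.4 Fixing the constants of integration

To find $A_1,A_2,A_3$ we return to (4). Put $\varphi_\kappa=\omega_1(\kappa,\cdot)-\bar\omega_1(\kappa)$. Since $\omega_1\ll\min(1,\kappa^2)$, we have for $1<\nu<2$, with absolute convergence,

$$\int_0^\infty S(X)\frac{dX}{X^{\nu+1}}=-D'(1+\nu)\Big(\frac1\nu+\int_0^1\bar\omega_1(\kappa)\frac{d\kappa}{\kappa^{\nu+1}}\Big)-\int_0^1D_{\varphi_\kappa}'(1+\nu)\frac{d\kappa}{\kappa^{\nu+1}}.\tag{16}$$

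By (6) and (B), the last integral is holomorphic near $0\le\nu<3/2$. On the left side, $S(X)\ll X^2$ for small $X$, while for large $X$ eqs. (4) and (15) give

$$S(X)=2\pi\,(A_1X^2+X\log X+A_2X+A_3)+\pi P(\log R)+o(1).$$

Convergence for $\nu<2$ forces $A_1=0$.

The residue of (16) at $\nu=1$ is $2\pi A_2$. By (2), $-D'(1+\nu)=(12/\pi)(\nu-1)^{-2}+O(1)$, so this residue does not depend on $\Lambda$. For $\mathbb Z^2$, Boca and Zaharescu [4, Theorem 3(i)] proved that

$$\log\langle\tau_0\rangle-\langle\log\tau_0\rangle\to3\log2-\frac{9\zeta(3)}{4\zeta(2)}.$$

Here $\langle\tau_0\rangle=(1-\pi R^2)X$ and $\log\tau_0=\log\ell+O(R)$. Hence $A_2=-3\log2+27\zeta(3)/2\pi^2$ for every lattice.

Finally we continue (16) to small $\nu>0$, multiply by $\nu$, and let $\nu\to0$. The left side tends to $2\pi A_3$, since $P$ has mean zero. The right side tends to $-D'(1)=-\zeta_\Lambda(1/2)$. Thus $A_3/X=-R\,\zeta_\Lambda(1/2)/\pi$.

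### 2.4 The small $R$ expansion of the Lyapunov exponent

It remains to evaluate (5). The difference $\omega_{\cos}-\bar\omega_{\cos}$ vanishes for $|q|\le X$. We split its contribution by a smooth dyadic partition of unity into pieces with $|q|\asymp Y=2^nX$. By section 2.2, statement (C) applies uniformly, and each piece is $O(Y^{-2}Y^{1+\eta})$. So we may replace $\omega_{\cos}$ by $\bar\omega_{\cos}$ in the sum, at a cost $O(X^{-1+\eta})$.

There are $6r^2/\pi+O(r\log r)$ primitive vectors with $|q|<r$, and $\bar\omega_{\cos}$ is monotone. Partial summation gives

$$\sum_q\frac{\bar\omega_{\cos}(X/|q|)}{|q|^2}=\frac\pi4\Big(\frac{12}\pi\log X+D_0\Big)+\frac{12}\pi I+O(X^{-1+\eta}),\qquad I=\int_0^1\bar\omega_{\cos}(\kappa)\frac{d\kappa}\kappa .$$

The number $I$ is the integral of $-2\sqrt{s(1-s)}\log m$ over $s,s',\Delta$. The first entry of $m$ is the larger one when $s+s'>1$, and the two halves of the square contribute equally. Integration over $\Delta$ leaves

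$$I=4\iint_{\substack{0<s,s'<1\\s+s'>1}}\sqrt{s(1-s)}\,\Big(1-\frac{s\log s-s'\log s'}{s-s'}\Big)ds\,ds'.$$

Inserting this evaluation of (5), and eq. (15), into (3), we reach the main result.

**Theorem 1.** *For every lattice $\Lambda$ of covolume one and every $\eta>0$,*

$$\lambda=-2\log R+C+R\,\big(c_1+P(\log R)\big)+Z(R)+\frac3\pi R^2\log2R+c_2R^2+O(R^{3-\eta})$$

*as $R\to0$. Here $P$ and $Z$ are given by (14), and*

$$C=1-4\log2+\frac{27\zeta(3)}{2\pi^2},\qquad c_1=-\frac{\zeta_\Lambda(1/2)}\pi,\qquad c_2=-\frac4{3\pi}-\frac{D_0}4-\frac{12I}{\pi^2}.$$

For the square, $\zeta_\Lambda(s)=4\zeta(s)L(s,\chi_4)$, where $\chi_4$ is the nontrivial character mod $4$. Since $\zeta(1/2)<0<L(1/2,\chi_4)$, we have $c_1>0$. Dahlqvist's remainder is therefore $O(R)$ and is not $o(R)$.

### 2.5 The size of the oscillating terms

Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$. For every lattice,

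$$Z(R)=O(R^{2-\Theta-\eta}).\tag{17}$$

This is clear if $\Theta=1$. Otherwise $1/\zeta(u)\ll|\operatorname{Im}u|^\eta$ in the part of $\Sigma$ with $\operatorname{Re}u\ge\Theta+\eta$, by the argument of [9, §14.2]. There $M(u)\ll|\operatorname{Im}u|$, and we may move the right edges of $\Sigma$ to $\operatorname{Re}u=\Theta+\eta$.

In the other direction, let $0<\beta_0<1$. We claim that *if $Z(R)=o(R^{2-\beta_0})$, then $M$ has no pole in $\Sigma$ with real part at least $\beta_0$.* For $\operatorname{Re}\nu>1$,

$$4\pi\int_1^\infty Z\Big(\frac1{2X}\Big)X^{1-\nu}dX=\frac1{2\pi i}\int_{\partial\Sigma}\frac{M(u)\tilde k(u)}{\nu-u}\,du .$$

The left side is holomorphic for $\operatorname{Re}\nu>\beta_0$, and is $o(1/(\operatorname{Re}\nu-\beta_0))$ as $\nu$ approaches the boundary line. The continuation of the right side into $\Sigma$ is $M(\nu)\tilde k(\nu)$ plus a holomorphic function. This proves the claim.

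We must therefore decide which zeros $\rho=\beta+i\gamma$ are poles of $M$. Suppose that $\beta\ge1/2$ and $|\gamma|\ge10^6$. This includes all zeros with $\beta>1/2$, by the verification in [10]. The zero-free region of [11] gives $1-\beta\ge1/(6\log|\gamma|)$, so

$$|\zeta(2-\rho)|\ge\frac1{\zeta(2-\beta)}\ge\frac1{1+6\log|\gamma|}.$$

The functional equation and Stirling's formula then give

$$\frac{\pi^2}6|\zeta(\rho-1)|\ge\frac{\pi^2}{12}\,\frac{(|\gamma|/2\pi)^{1/2}}{1+6\log|\gamma|}>3 .$$

By (10), $|\sum_ne_nn^{1-\rho}|\le\frac23\zeta(3/2)<2$. So $H(\rho)\ne0$ by (12), and *such a zero is a pole of $M$ unless $\zeta_\Lambda(1-\rho/2)=0$.*

For a rectangle of aspect ratio $y$ we have $\zeta_\Lambda(s)=2\zeta(2s)E(iy,s)$, where $E$ is the Eisenstein series. At $s=1-\rho/2$ this is real analytic in $y$. It is asymptotic to $2\zeta(2s)y^s$ as $y\to\infty$, because $\operatorname{Re}s>1/2$. Each $\rho$ thus excludes only countably many $y$. For all remaining $y$, the supremum of the real parts of the poles of $M$ in $\Sigma$ is $\Theta$.

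An almost periodic function that tends to zero vanishes identically. The coefficient of $R$ in Theorem 1 is therefore determined by $\lambda$, and we can state the conclusion in terms of $\lambda$ alone.

**Theorem 2.** *For all rectangular tables outside a countable set, the supremum of the exponents $a$ with $Z(R)=O(R^a)$ is exactly $2-\Theta$. The Riemann hypothesis holds if and only if, for every rectangular table, there is a Bohr almost periodic function $A$ such that for all $\eta>0$*

$$\lambda=-2\log R+C+R\,A(\log R)+O(R^{3/2-\eta}).\tag{18}$$

We finish by showing that both oscillating terms are present for the square.

*For the square, $Z(R)$ is not $o(R^{3/2})$.* By the theorem of Hardy and Littlewood, $\zeta$ has $\gg T$ distinct zeros on the critical line up to height $T$ [9, Ch. 10]. The function $\zeta(s)L(s,\chi_4)$ has only $o(T)$ zeros with $\operatorname{Re}s\ge3/4$ up to that height [12, Ch. 10]. So some critical zero is a pole of $M$, and the claim above applies.

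*For the square, $P$ has infinitely many frequencies.* Suppose that only finitely many survive when terms with equal $t_j$ are combined. Let $p\equiv1\pmod4$ be prime, and apply (A) with

$$\varphi=\Phi-\hat\Phi(0),\qquad X=\sqrt p,\qquad N=X^{30},\qquad\psi(r)=\psi_0(N\log r).$$

Here $\psi_0$ is a fixed smooth function supported in $[-1,1]$, with $\psi_0(0)=1$. Only the eight vectors with $|q|^2=p$ contribute. The left side of (11) is thus $8\varphi(n/p)$, where $n^2\equiv-1\pmod p$.

On the right side, the cusp forms give $O(X/N)$. Weyl's bound for $\zeta$ and the convexity bound for $L$ give $M_\varphi(1+i\tau)\ll(1+|\tau|)^{-1/12+\eta}$, so the integral is $O(XN^{-1/12+\eta})$. The error term also tends to zero. Hence $\varphi(n/p)\to0$ as $p\to\infty$. But the fractions $n/p$ are equidistributed mod $1$ [13], and $\varphi$ is continuous and not identically zero. This is a contradiction.

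In particular, $(\lambda+2\log R-C)/R$ has no limit for the square.

## 3 Discussion

The terms of (1) have two sources. The oscillations come from the mean logarithm of a single flight. The term $R^2\log R$ comes from the last average in (3), which is the first correction to Dahlqvist's multiplicative approximation. Division by the mean free path $(1-\pi R^2)/2R$ gives the exponent of the flow, with error $O(R^{4-\eta})$.

The entropy constant printed in [4, Theorem 3(ii)] exceeds $C$ by $1+\log2$. It is obtained there from part (i) through a quoted conversion formula. We have used only part (i), and eq. (3) confirms Dahlqvist's value.

For the square alone we have not obtained a full equivalence. The Riemann hypothesis implies (18). Conversely, (18) implies the Riemann hypothesis provided that $L(s,\chi_4)$ has no zero with $1/2<\operatorname{Re}s<3/4$. To see this, apply section 2.5 to a zero $\rho$ with $\beta>1/2$ and least $|\gamma|$, for which $\zeta(1-\rho/2)\ne0$. We also note that the zero-free half plane announced in the preprint [14] would turn (17) into $Z(R)=O(R^{9/8-\eta})$. Nothing above depends on that preprint.

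Several of the ideas have precedents. Zagier [15] related the Riemann hypothesis to the equidistribution of closed horocycles. Bunimovich and Dettmann [16] related it to escape from an open circular billiard. Expansions of circle averages in Laplace eigenvalues are known for smooth functions on compact hyperbolic surfaces [17]. The equidistribution of $\Delta$ is treated in [18]. The spectral method of the Appendix is the one that Bykovskii and Hejhal [19] used for roots of quadratic congruences.

## Appendix

Here we prove statements (A), (B) and (C) on the distribution of $\Delta$.

**Spectral facts.** The pairs $\pm q$ correspond to the cosets $\gamma\in\Gamma_\infty\backslash PSL(2,\mathbb Z)$, with $\operatorname{Im}\gamma z=|q|^{-2}$ and $\operatorname{Re}\gamma z\equiv\Delta(q)$ mod $1$. In particular $D(u)=2E(z,u/2)$.

The nonconstant Fourier terms of $E(\cdot,s)$ have the same form as those of $U_j$, with $it_j$ replaced by $s-\frac12$ and with coefficients

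$$a(h,s)=\frac{2\pi^sh^{s-1/2}\sigma_{1-2s}(h)}{\Gamma(s)\zeta(2s)}.$$

The product $a(h,s)E(z,1-s)$ is invariant under $s\to1-s$.

We use three standard bounds. Weyl's law and the pre-trace formula [20] give

$$\#\{j:T\le t_j<T+1\}\ll1+T,$$

$$\sum_{T\le t_j<T+1}|U_j(z)|^2+\int_T^{T+1}|E(z,\tfrac12+it)|^2dt\ll1+T.$$

Iwaniec's mean square bound for Hecke eigenvalues [20, Ch. 8], with the bound of [21] for $a_j(1)$, gives

$$\sum_{h\le V}|a_j(h)|^2\ll e^{\pi t_j}t_j^\eta V.$$

For the continuous spectrum, the formula above shows that $a(h,\frac12+it)\ll h^\eta e^{\pi|t|/2}\min(|t|,|t|^\eta)$. By Cauchy–Schwarz,

$$\sum_{T\le t_j<T+1}|U_j(z)|\,e^{-\pi t_j/2}\Big(\sum_{h\le V}|a_j(h)|^2\Big)^{1/2}\ll(1+T)^{1+\eta}V^{1/2+\eta},\tag{19}$$

and the same holds for the corresponding integral of Eisenstein series. If $e^{-\pi|t|/2}$ is replaced by $|\Gamma(it)|$, the exponent of $1+T$ drops to $\frac12+\eta$. The pole of $\Gamma(it)$ at $t=0$ is cancelled by the zero of $a(h,\frac12+it)$.

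**One Fourier mode.** For $h\ge1$ put

$$S_h(\psi)=\sum_q\cos(2\pi h\Delta(q))\,\psi(|q|/X).$$

This is twice a Poincaré series, evaluated at $z$. If $\psi$ is smooth, the series is smooth and compactly supported on the modular surface, so its spectral expansion converges pointwise. It is orthogonal to constants and to odd forms. Unfolding gives

$$S_h(\psi)=2\sum_jU_j(z)a_j(h)F_h(t_j)+\frac1{2\pi}\int_{-\infty}^\infty E(z,\tfrac12-it)\,a(h,\tfrac12+it)F_h(t)\,dt,\tag{20}$$

where

$$\begin{aligned}F_h(t)&=\int_0^\infty\psi\Big(\frac1{X\sqrt y}\Big)K_{it}(2\pi hy)\frac{dy}{y^{3/2}}\\&=\frac1{8\pi i}\int_{\operatorname{Re}u=2}\tilde\psi(u)X^u(\pi h)^{\frac{1-u}2}\,\Gamma\Big(\frac{u-1+2it}4\Big)\Gamma\Big(\frac{u-1-2it}4\Big)du .\end{aligned}$$

We move the line to $\operatorname{Re}u=-1-4\eta$, crossing only the poles $u=1\pm2it$. By Stirling's formula,

$$\begin{aligned}F_h(t)={}&\sum_\pm\Gamma(\pm it)(\pi h)^{\mp it}\,\tilde\psi(1\pm2it)X^{1\pm2it}\\&+O\Big(\frac{h^{1+2\eta}}{Xe^{\pi|t|/2}}\int_{-\infty}^\infty\frac{|\tilde\psi(-1-4\eta+i\tau)|\,d\tau}{\big((1+|\tau+2t|)(1+|\tau-2t|)\big)^{1+\eta}}\Big).\end{aligned}\tag{21}$$

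Now let $\psi=\psi_h$ depend on $h$, and sum (20) over $h$. One of $|\tau\pm2T|$ is at least $2T$, so uniformly in $\tau$,

$$\sum_{T\ge0}\frac{(1+T)^{1+\eta}}{\big((1+|\tau+2T|)(1+|\tau-2T|)\big)^{1+\eta}}\ll1.$$

By (19), the error terms of (21) with $V\le h<2V$ therefore contribute

$$\ll X^{-1}V^{2+3\eta}\int_{-\infty}^\infty\max_{V\le h<2V}|\tilde\psi_h(-1-4\eta+i\tau)|\,d\tau .\tag{22}$$

The residue terms with $T\le|t|<T+1$, summed over any set of $h\le V$, contribute

$$\ll X(1+T)^{1/2+\eta}V^{1/2+\eta}\Big(\sum_hQ_{h,T}^2\Big)^{1/2},\qquad Q_{h,T}=\max_{T\le|t|\le T+1}|\tilde\psi_h(1+2it)|.\tag{23}$$

For each $h$, these bounds are finite and summable over $T$ as soon as $\tilde\psi_h(u)\ll(1+|\operatorname{Im}u|)^{-2}$. By mollification and dominated convergence, (20)–(23) hold for all such $\psi_h$.

**Proof of (A).** Expand $\varphi=\hat\varphi(0)+2\sum_{h\ge1}\hat\varphi(h)\cos2\pi h\Delta$, and take $\psi_h=2\hat\varphi(h)\psi$.

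For the constant mode we use Mellin inversion and move the line to $\operatorname{Re}u=1$. The pole of $D$ gives the first term of (11). The functional equation

$$D(u)=\sqrt\pi\,\frac{\Gamma(\frac{u-1}2)}{\Gamma(\frac u2)}\,\frac{\zeta(u-1)}{\zeta(u)}\,D(2-u)$$

gives the part of $M_\varphi$ that contains $\hat\varphi(0)$.

We cut the other modes at $h_0=(XN)^3$. Mellin inversion shows that $\psi\ll1$, so the modes $h>h_0$ contribute $O(X^2h_0^{1-\mu})$. By (22), the errors from $h\le h_0$ are $O(X^{-1}h_0^{2-\mu+\eta})$.

By (23), the residues with $V\le h<2V$ have total absolute value $O(XN^{1/2+\eta}V^{1-\mu+\eta})$. They converge absolutely, and restoring those with $h>h_0$ costs $O(XN^{1/2+\eta}h_0^{1-\mu+\eta})$. All three errors lie within the error term of (11).

The residues for the cusp forms give the terms with $b_j(\varphi)$. In the continuous spectrum the two signs contribute equally, and the substitution $u=1+2it$ gives the rest of $M_\varphi$.

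**Proof of (B).** Fix a smooth $\psi\ge0$, not identically zero, supported in $[1/4,4]$. For $\operatorname{Re}u>2$, the integral of the left side of (11) against $X^{-u-1}dX$ is $\tilde\psi(u)D_\varphi(u)$. The range $X\le1$ gives an entire function. For $X\ge1$ we insert (11), with $\mu=3/2$ and $N=1$.

The error $O(X^{1/2+\eta})$ gives a function holomorphic for $\operatorname{Re}u>1/2$. The cusp forms give an absolutely convergent series, whose poles $1\pm2it_j$ stay away from the real axis. The integral gives a Cauchy integral. Its path can be indented to the left near $u=1$, where $M_\varphi$ is holomorphic. All these bounds are uniform, and $\tilde\psi>0$ on the real axis, so (B) follows.

**Proof of (C).** Take $\psi_h(r)=2\int_0^1K(r,\Delta)\cos2\pi h\Delta\,d\Delta$. Two integrations by parts, in either variable, give

$$\psi_h\ll h^{-2},\qquad\tilde\psi_h(u)\ll(h+|\operatorname{Im}u|)^{-2}.$$

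So the modes $h>X$ contribute $O(X)$. By (22), the errors from $h\le X$ are $O(X^\eta)$.

For the residues we need a mean square bound. A bounded function of bounded variation differs from its translate by $\delta$ by $O(\delta^{1/2})$ in $L^2$. We apply this to each first derivative of $rK$ in the variables $(\log r,\Delta)$, translating in the direction of that derivative. Plancherel's theorem, applied on dyadic ranges, gives

$$\sum_h\int_{h+|\tau|\ge V}|\tilde\psi_h(1+i\tau)|^2d\tau\ll V^{-3}.$$

The same bound holds for $\tilde\psi_h'$, on replacing $K$ by $K\log r$. The Sobolev inequality on unit intervals then yields

$$\sum_{h+T\ge V}Q_{h,T}^2\ll V^{-3}.$$

By (23) and Cauchy–Schwarz, the residues with $h\le X$ and $V\le h+T<2V$ contribute

$$\ll X\,V^{1+\eta}\min(V,X)^{1/2+\eta}\,V^{-3/2}.$$

The sum over dyadic $V$ is $O(X^{1+2\eta})$, which proves (C).
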